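\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,array,parskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ev}{ev}

\title[The transgression map for Fermat curves]{The kernel of the transgression map for Fermat curves via cup products of cyclotomic units}
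\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first Galois cohomology group of the mod $p$ homology of the Fermat curve of exponent $p$ surjects onto the kernel of a transgression map. Assuming Vandiver's conjecture, Davis and Pries described the part of this kernel which comes from Heisenberg extensions of $\Q(\zeta_p)$. We study the whole kernel. For every prime $p\geq 5$, we show that its dimension is an explicit expression of order $p^3$ plus a non-negative error term, and we give a necessary and sufficient condition, in terms of cup products, for the error term to vanish. This determines the kernel, with its module structure, for all regular primes and all $p<100$. The error term is positive for $p=16843$. We also find the exact dimension of the Heisenberg part, which is linear in $p$.\\
MSC: primary 11D41, 11R18, 11R34; secondary 14F20, 20J06.
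\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$ and a primitive $p$th root of unity $\zeta$, and put $r=(p-1)/2$ and $K=\Q(\zeta)$. Write $L$ for the splitting field of $1-(1-x^p)^p$ and $E$ for the largest elementary abelian $p$-extension of $L$ unramified outside $p$. The groups $N=\Gal(E/L)$, $G=\Gal(E/K)$ and $Q=\Gal(L/K)$ form an extension $1\to N\to G\to Q\to 1$. For a finite $\F_p[Q]$-module $M$, this extension has a transgression map $d_2:\HH^1(N,M)^Q\to \HH^2(Q,M)$, and the sequence
\begin{equation}\label{Einfres}
0\to \HH^1(Q,M)\to \HH^1(G,M)\to \Ker(d_2)\to 0
\end{equation}
is exact.

The modules of interest come from the Fermat curve $X: x^p+y^p=z^p$. Let $U\subset X$ be given by $z\neq 0$ and $Y\subset U$ by $xy=0$. Homology has coefficients in $\F_p$ throughout. By work of Anderson \cite{And}, $\HH_1(U,Y)$ is free of rank one over $\Lambda=\F_p[\mu_p\times\mu_p]$, and the absolute Galois group of $K$ acts on it through a character $Q\to\Lambda^\times$, $q\mapsto B_q$. We let $Q$ act on every $\Lambda$-module through this character; on $\HH_1(U)$ and $\HH_1(X)$, this is the Galois action. Let $I\subset\Lambda$ be the ideal generated by the elements $B_q-1$.

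For $p$ satisfying Vandiver's conjecture, the main theorem of Davis and Pries \cite[Theorem 4.18]{DP} describes a subspace $\Ker(d_{2,H})$ of $\Ker(d_2)$ attached to Heisenberg extensions of $K$. They compute its dimension for $p=3,5,7$. They treat the whole of $\Ker(d_2)$ only for $p=3$, by a ray class field computation which they consider out of reach for $p=5$.

Our first result is about the whole kernel and does not need Vandiver's conjecture. Let $\cG$ be the Galois group of the maximal pro-$p$ extension of $K$ unramified outside $p$. Put
\[
V=\HH^1(\cG,\F_p),\qquad V_0=\HH^1(Q,\F_p)\subset V,\qquad W=\HH^2(\cG,\F_p).
\]
Let $s$ be the $p$-rank of $\Cl(K)$ and let $\rho=\dim(V/V_0)$. Then $\dim(W)=s$, and $\rho=s$ under Vandiver's conjecture. The error term is the module
\[
D(M)=I\cdot \HH^2(\cG,M).
\]

\begin{theorem}\label{Tmain}
Let $p\geq 5$. For every finite $\Lambda$-module $M$, there is an exact sequence of $\Lambda$-modules
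\[
0\to (M^Q)^{\rho}\to \Ker(d_2)\to IM\oplus (M/M^Q)^{r+s-1}\to (IM)^s\to D(M)\to 0.
\]
In particular, $\Ker(d_2)\simeq IM\oplus(M/M^Q)^{r-1}$ if $p$ is regular. For all $p\geq5$,
\[
\dim\Ker(d_2)=\dim D(M)+
\begin{cases}
r(p^2-3p+4)+\rho(3p-4) & \text{if } M=\HH_1(U,Y),\\
r(p^2-5p+7)+\rho(3p-6) & \text{if } M=\HH_1(U),\\
r(p-3)^2+\rho(3p-7) & \text{if } M=\HH_1(X).
\end{cases}
\]
\end{theorem}

The second result says exactly when the error term vanishes. Let $\chi,\psi\in V_0$ be the Kummer characters of $\zeta$ and of $\eta_3=\prod_{i=1}^{p-1}(1-\zeta^i)^{i^2}$, respectively.

\begin{theorem}\label{Tcrit}
Let $p\geq 5$.
\begin{enumerate}
\item $D(\HH_1(X))=0$ if and only if the map $V\to W$, $\xi\mapsto\psi\cup\xi$, is surjective.
\item The following are equivalent: $D(\HH_1(U,Y))=0$; $D(\HH_1(U))=0$; $D(M)=0$ for every finite $\Lambda$-module $M$; and
\begin{equation}\label{Econd}
\text{the map } V\to W\oplus W,\quad \xi\mapsto(\psi\cup\xi,\ \chi\cup\xi),\ \text{ is surjective.}
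\end{equation}
\item Condition \eqref{Econd} holds if $p$ is regular or if $p<100$.
\item If $p$ divides the Bernoulli number $\mathbf{B}_{p-3}$, as $p=16843$ does, then $D(M)\neq 0$ for each of the three homology groups.
\end{enumerate}
\end{theorem}

Thus the formula without the error term is false in general, even among primes satisfying Vandiver's conjecture. Under that conjecture and \eqref{Econd}, Theorem \ref{Tstructure} gives $\Ker(d_2)$ as a $\Lambda$-module. When $D(M)\ne0$, we do not obtain a closed formula for its dimension. Proposition \ref{Pdefect} expresses it in terms of $L$ and bounds it in a special case.

The third result makes the theorem of Davis and Pries explicit for all $p\geq 5$ in its range. It shows that Heisenberg extensions account for a proportion $O(p^{-2})$ of $\dim\Ker(d_2)$.

\begin{theorem}\label{Theis}
If $p\geq5$ satisfies Vandiver's conjecture, then $\Ker(d_{2,H})$ has dimension $4p-9$, $7(p-3)/2$ and $3p-11$ for $M=\HH_1(U,Y)$, $\HH_1(U)$ and $\HH_1(X)$, respectively.
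\end{theorem}

In Section \ref{Sideal}, we show that $I$ has two explicit generators, which correspond to $\psi$ and $\chi$. In Section \ref{Sker}, we combine this with a presentation of $\cG$ to prove Theorems \ref{Tmain} and \ref{Tcrit}; no ray class field of $L$ needs to be computed. Section \ref{Sheis} contains the proof of Theorem \ref{Theis}, and Section \ref{Sthree} treats $p=3$.

\subsection{Motivation and earlier work}

Rational points of $X$ give classes in $\HH^1(G,\HH_1(X))$, and this group is the first level of the domain of Ellenberg's obstruction; see \cite[Section 1.1]{DP}. Its study through \eqref{Einfres} was begun by Davis, Pries, Stojanoska and Wickelgren \cite{DPSW1,DPSW2}, and the coefficients of the obstruction are studied in \cite{DPW}.

Several of our ingredients are known. The cubic term of $B_q$ is the leading term of Ihara's power series \cite{Iha}; its shape and non-vanishing appear, under Vandiver's conjecture, in \cite[Corollary 4.2]{DPSW2}. The role of $\eta_3$ for Fermat Jacobians goes back to Greenberg \cite{Gre} and Kurihara \cite{Kur}. We need $\dim(M^Q)$ and include a proof, but claim no novelty for it. Indeed, $3p-7$ is the rank of Rohrlich's cuspidal group \cite{Roh}, and the invariants are also studied in \cite{Tze,DPSW2}. The freeness of $\cG$ for regular $p$ is used in \cite[Proposition 3.1]{DP} to find the rank of $N$. Our way of computing cohomology from a presentation is the free differential calculus of Fox and Lyndon. For irregular $p$, we rely on the work of McCallum and Sharifi \cite{MS,Sh1} on cup products and the relations of $\cG$.

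\section{Background}

\subsection{Field theory}\label{Sfield}

For $a\in K^\times$, define the Kummer character $\kappa(a)$ by $\sigma(\sqrt[p]{a})=\zeta^{\kappa(a)(\sigma)}\sqrt[p]{a}$. Put $\kappa_i=\kappa(1-\zeta^{-i})$ for $i\in\F_p^\times$. These characters span $V_0$ \cite[Lemma 3.2]{DPSW1}, and
\begin{equation}\label{Ekappa}
\kappa_i-\kappa_{-i}=-i\chi.
\end{equation}
Under Vandiver's conjecture, $\chi,\kappa_1,\ldots,\kappa_r$ is a basis of $V_0$ \cite[Corollary 3.7]{DPSW1}, and we write $\tau_0,\ldots,\tau_r$ for the dual basis of $Q$.

For odd $m\geq1$, put $\eta_m=\prod_{i=1}^{p-1}(1-\zeta^i)^{i^{m-1}}$, so that $\kappa(\eta_m)=\sum_i i^{m-1}\kappa_i$. Let $\omega$ be the Teichm\"uller character of $\Gal(K/\Q)$ and let $\mathcal{E}=\Z[\zeta,1/p]^\times$. Kummer theory gives an equivariant exact sequence and an equivariant isomorphism \cite[Sections 1, 2]{MS}
\begin{equation}\label{Ekummer}
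0\to \mathcal{E}/p\to \HH^1(\cG,\mu_p)\to \Cl(K)[p]\to0,\qquad \HH^2(\cG,\mu_p)\simeq \Cl(K)/p,
\end{equation}
where $[p]$ denotes $p$-torsion. Hence $n:=\dim(V)=r+1+s$ and $\dim(W)=s$.

\begin{lemma}\label{Lkurihara}
If $p\geq5$, then the $\omega^{p-3}$-eigenspace of $\HH^1(\cG,\mu_p)$ is a line spanned by $\eta_3$. In particular, $\psi$ and $\chi$ are linearly independent.
\end{lemma}

\begin{proof}
The $\omega^{p-3}$-eigenspace of the $p$-part of $\Cl(K)$ is trivial by a theorem of Kurihara \cite[Corollary 3.8]{Kur}. The same eigenspace of $\mathcal{E}/p$ is a line. By the theorem of Mazur and Wiles, $\eta_3$ generates this line exactly when that eigenspace of the class group is trivial; see \cite[Theorem 15.7]{Was} or \cite[Section 2]{Sh2}. Now apply \eqref{Ekummer}, and note that $\zeta$ is a non-zero element of the $\omega$-eigenspace.
\end{proof}

\subsection{Galois groups}\label{Sgalois}

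Choose a basis $\xi_1,\ldots,\xi_n$ of $V$ whose first $n-\rho$ elements span $V_0$. Let $\sigma_1,\ldots,\sigma_n$ be generators of $\cG$ dual to it. They define a minimal presentation $1\to\cR\to\cF\to\cG\to1$, where $\cF$ is the free pro-$p$ group on the $\sigma_j$. The group $\cR$ is normally generated by $s$ relations $R_1,\ldots,R_s$, which lie in the Frattini subgroup $\Phi$ of $\cF$. We write $[\sigma,\tau]=\sigma\tau\sigma^{-1}\tau^{-1}$ and use two standard facts.
\begin{enumerate}
\item[(G1)] The group $\cG$ has cohomological dimension at most $2$ \cite[8.3.18]{NSW}. Consequently, $\cR^{\rm ab}$ is a free $\Z_p[[\cG]]$-module on $R_1,\ldots,R_s$ \cite[Section 5]{Bru}.
\item[(G2)] There is an isomorphism $W\simeq\F_p^s$ under which, for $j<k$, the $l$th coordinate of $\xi_j\cup\xi_k$ is the coefficient of $[\sigma_j,\sigma_k]$ in the image of $R_l$ in $\Phi/\Phi^p[\Phi,\cF]$ \cite[3.9.13]{NSW}.
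\end{enumerate}

\subsection{Cup products}\label{Scup}

The following results are due to McCallum and Sharifi.
\begin{enumerate}
\item[(C1)] $\chi\cup V_0=0$, by the Steinberg relation for $\zeta^{-i}$ and $1-\zeta^{-i}$ \cite[Corollary 2.6]{MS}.
\item[(C2)] If $\kappa(a)\in V$, then each element of $\kappa(a)\cup V\subset W\simeq\Cl(K)/p$ is the class of the norm of an ideal of $K(\sqrt[p]{a})$ \cite[Theorem 2.4]{MS}. (The local condition there is automatic, because $K$ has one prime above $p$.)
\item[(C3)] Under Vandiver's conjecture, $\chi\cup V=W$ if and only if $\lambda_p=s$, where $\lambda_p$ is the cyclotomic Iwasawa $\lambda$-invariant of $K$ \cite[Proposition 4.2]{MS}.
\end{enumerate}
Vandiver's conjecture and the equality $\lambda_p=s$ hold for $p<2^{31}$ \cite{HHO}.

Under Vandiver's conjecture, $W$ is a sum of lines $W_k$ on which $\Gal(K/\Q)$ acts by distinct characters. They are indexed by the irregular indices of $p$, namely the even $k$ with $2\leq k\leq p-3$ and $p\mid\mathbf{B}_k$. The $W_k$-component of $\kappa(\eta_i)\cup\kappa(\eta_j)$ is zero unless $i+j\equiv k\bmod (p-1)$, in which case it is denoted $e_{i,k}$ \cite[Section 5]{MS}.

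\subsection{Homology}\label{Shomology}

Write $\Lambda=\F_p[\e_0,\e_1]/\langle\e_0^p-1,\e_1^p-1\rangle$, $y_i=\e_i-1$ and $\mm=\langle y_0,y_1\rangle$. When $\HH_1(U,Y)$ is identified with $\Lambda$, the submodule $\HH_1(U)$ is $y_0y_1\Lambda$, and $\HH_1(X)$ is the quotient of $\HH_1(U)$ by the elements fixed by $\e_0\e_1$ \cite[Propositions 6.2, 6.3]{DPSW1}.

The following description of $B_q$ holds for every odd $p$; see \cite[Theorems 7, 9, 10 and Section 10.5]{And} and \cite[Section 2, Proposition 4.1]{DPSW1}. The element $B_q$ is symmetric in $\e_0,\e_1$ and lies in $1+y_0y_1\Lambda$. There is a unit $\Gamma_q$ of $\bar{\F}_p[\e]/\langle\e^p-1\rangle$ and a constant $a\in\bar{\F}_p$ such that
\begin{equation}\label{Eanderson}
B_q=\frac{\Gamma_q(\e_0)\Gamma_q(\e_1)}{\Gamma_q(\e_0\e_1)},\qquad
\frac{\vartheta\Gamma_q}{\Gamma_q}=a+\sum_{i=1}^{p-1}\kappa_i(q)\e^i,\qquad\text{where } \vartheta=\e\frac{d}{d\e}.
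\end{equation}
Setting $\e_0=\e_1=1$ shows that $\Gamma_q(1)=1$.

\subsection{The transgression map}

Let $M$ be a finite $\F_p[Q]$-module. Inflation identifies $\HH^1(G,M)$ with $\HH^1(\cG,M)$ \cite[Section 2.7]{DP}. By \eqref{Einfres}, restriction of cocycles therefore gives
\begin{equation}\label{Ecocycles}
Z^1(\cG,M)/Z^1(Q,M)\simeq\Ker(d_2).
\end{equation}
Since $\cF$ is free, a cocycle $z\in Z^1(\cF,M)$ is the same as an arbitrary choice of the values $m_j=z(\sigma_j)$. The cocycle identity gives
\begin{equation}\label{Efox}
z(\sigma_j^p)=(\sigma_j-1)^{p-1}m_j,\qquad z([\sigma_j,\sigma_k])=(\sigma_j-1)m_k-(\sigma_k-1)m_j.
\end{equation}

\section{The ideal of the Galois action}\label{Sideal}

In this section, $p\geq5$. Put
\[
f=-\tfrac12\,y_0y_1(\e_0\e_1-1),\qquad g=-(-y_0y_1)^r.
\]

\subsection{Generators for $I$}

\begin{proposition}\label{Paction}
For each $q\in Q$, there is an $\alpha_q\in\Lambda$ such that
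\[
B_q-1=\alpha_qf+\chi(q)g\qquad\text{and}\qquad \alpha_q\equiv\psi(q)\bmod\mm.
\]
\end{proposition}

\begin{proof}
Put $y=\e-1$, so that $y^{p-1}=\sum_{i=0}^{p-1}\e^i$. By \eqref{Eanderson} and \eqref{Ekappa}, the logarithmic derivative of $B_q(\e,\e^{-1})=\Gamma_q(\e)\Gamma_q(\e^{-1})$ with respect to $\vartheta$ is
\[
\sum_{i=1}^{p-1}(\kappa_i-\kappa_{-i})(q)\,\e^i=-\chi(q)\,\vartheta(y^{p-1}).
\]
The unit $1-\chi(q)y^{p-1}$ has the same logarithmic derivative and the same value at $\e=1$. Only constants are killed by $\vartheta$, so the two units are equal. Also $g(\e,\e^{-1})=-y^{p-1}$. Hence $B_q-1-\chi(q)g$ vanishes at $(\e,\e^{-1})$.

Write $B_q-1-\chi(q)g=y_0y_1b$. After averaging, we may take $b\in\Lambda$ to be symmetric. Then $b(\e,\e^{-1})$ is killed by $y^2$, so it is a linear combination of $y^{p-2}$ and $y^{p-1}$. It is invariant under $\e\mapsto\e^{-1}$, which sends $y$ to $-y$ modulo $y^2$. As $p-2$ is odd, the coefficient of $y^{p-2}$ is zero. Thus $b\in\langle\e_0\e_1-1,y_0^{p-1}\rangle$, and $y_0y_1b=\alpha_qf$ for some $\alpha_q\in\Lambda$.

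To find $\alpha_q$ modulo $\mm$, we discard terms of degree at least $4$. Since $p\geq 5$, we may then write $\e=\exp(t)$ and $\e_i=\exp(t_i)$, and $\vartheta$ becomes $d/dt$. By \eqref{Ekappa},
\[
\sum_{i=1}^{p-1}i\kappa_i=-\chi\sum_{i=1}^ri^2=-\frac{r(r+1)p}{6}\chi=0,\qquad\text{while}\qquad\sum_{i=1}^{p-1}i^2\kappa_i=\psi.
\]
So \eqref{Eanderson} gives $\log\Gamma_q\equiv a't+\psi(q)t^3/6\bmod t^4$ for a constant $a'$. Therefore
\[
B_q-1\equiv\frac{\psi(q)}{6}\left(t_0^3+t_1^3-(t_0+t_1)^3\right)\equiv\psi(q)f\bmod\mm^4.
\]
The claim follows because $g\in\mm^4$ and $f\notin\mm^4$.
\end{proof}

\begin{corollary}\label{Cideal}
We have $I=\langle f,g\rangle$ and $I^{p-1}=0$.
\end{corollary}

\begin{proof}
Let $J=\langle f,g\rangle$. Then $I\subset J$, and $B_q-1\equiv\psi(q)f+\chi(q)g\bmod\mm J$. These elements span $J/\mm J$ by Lemma \ref{Lkurihara}, so $I=J$ by Nakayama's lemma. Finally, $I^{p-1}\subset\mm^{3p-3}=0$.
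\end{proof}

The second statement recovers the vanishing of the norms $(B_q-1)^{p-1}$ from \cite{DPSW2}.

\subsection{The three homology groups}

\begin{lemma}\label{Ldims}
The following table of dimensions holds:
\[
\begin{array}{|c|c|c|c|}
\hline
M&\HH_1(U,Y)&\HH_1(U)&\HH_1(X)\\ \hline
\dim(M)&p^2&(p-1)^2&(p-1)(p-2)\\ \hline
\dim(M^Q)=\dim(M/IM)&3p-4&3p-6&3p-7\\ \hline
\dim(IM/fM)&2&1&0\\ \hline
\dim(IM\cap M^Q)&3p-6&3p-9&3p-11\\ \hline
\end{array}
\]
Each $M$ is a cyclic $\Lambda$-module; let $\beta$ be a generator. In the first two cases, $f\beta$ and $g\beta$ form a basis of $IM/\mm IM$. In the third case, $f\beta$ is a basis and $g\beta\in\mm IM$. Finally, $g^2\in f\Lambda$.
\end{lemma}

\begin{proof}
Put $u=y_0$ and $v=\e_0y_1$, so that $u+v=\e_0\e_1-1$. Up to units, $f$ and $g$ are the homogeneous elements $uv(u+v)$ and $(uv)^r$. Let $S=\F_p[u,v]$ and $w=(u^{p-1}-v^{p-1})/(u+v)$. The three modules are isomorphic to the graded rings
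\[
A_0=S/\langle u^p,v^p\rangle,\qquad A_1=S/\langle u^{p-1},v^{p-1}\rangle,\qquad A_2=S/\langle u^{p-1},w\rangle.
\]
For the last one, note that the annihilator of $u+v$ in $A_1=S/\langle u^{p-1},(u+v)w\rangle$ is $wA_1$. These rings are complete intersections of the stated dimensions, with socle degrees $\ell=2p-2$, $2p-4$ and $2p-5$. So, in each such ring $A$, multiplication pairs degree $d$ perfectly with degree $\ell-d$, and $A^Q$, the annihilator of $I$, is the orthogonal complement of $IA$. It follows that $A^Q$ in degree $d$ is dual to $A/IA$ in degree $\ell-d$, and that
\begin{equation}\label{Edual}
\dim(IA\cap A^Q)=\dim A/(IA+A^Q).
\end{equation}

Let $\ev:S\to\F_p^3$ be evaluation at $(1,0)$, $(0,1)$ and $(1,-1)$. It identifies each graded piece of $S/\langle uv(u+v)\rangle$ of degree at least $2$ with $\F_p^3$. We have
\[
\ev(u)=(1,0,1),\quad \ev(v)=(0,1,-1),\quad \ev(w)=(1,-1,-1),\quad \ev((uv)^r)=(0,0,\pm1).
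\]
In degrees $0,\ldots,p-3$, both $A/fA$ and $A/IA$ have dimensions $1,2,3,\ldots,3$, with sum $3p-9$. Evaluating the relations gives their dimensions in degrees $p-2,\ p-1,\ p,\ p+1$:
\[
\begin{array}{c|ccc}
&A_0&A_1&A_2\\ \hline
A/fA&3,3,1,0&3,1,0,0&2,0,0,0\\
A/IA&3,2,0,0&3,0,0,0&2,0,0,0
\end{array}
\]
This gives $\dim(M/IM)$ and $\dim(IM/fM)$. The statements about $IM/\mm IM$ follow, because $f\neq0$ in $A$ and $\deg(f)<\deg(g)$. Also $g^2\in fA_0$, because $2p-2\geq p+1$.

For the last row we use \eqref{Edual}. The ideal $A_0^Q$ is zero in degrees below $p-1$ and contains $u^{p-1}$ and $v^{p-1}$. So $A_0/(IA_0+A_0^Q)$ is the part of $A_0/IA_0$ in degrees at most $p-2$, of dimension $3p-6$.

The ideal $A_1^Q$ is zero in degrees below $p-2$. It contains $u^{p-2}$, $v^{p-2}$ and $w$ (the product $w(uv)^r$ has degree greater than $\ell$). Their evaluations have determinant $-3\neq0$. This gives $3p-9$.

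The ideal $A_2^Q$ is zero in degrees below $p-3$, has dimension $2$ in degree $p-3$, and contains the image of $A_1^Q$. In $A_2$, the elements $u^{p-1}$, $v^{p-1}$ and $(u+v)^{p-1}=uw+v^{p-1}$ vanish. So $IA_2=fA_2$ kills the forms
\[
\frac{u^{p-2}+v^{p-2}}{u+v}\qquad\text{and}\qquad\frac{(u+v)^{p-2}-u^{p-2}}{v}
\]
of degree $p-3$. Their evaluations $(1,1,-2)$ and $(-2,1,1)$ are independent. This gives $(3p-9)-2=3p-11$.
\end{proof}

\section{The kernel of the transgression map}\label{Sker}

\subsection{Regular primes}

For regular $p$, the answer can be stated in the language of \cite{DP}, and for all $\F_p[Q]$-modules. Choose lifts $\tilde\tau_i\in G$ of the $\tau_i$, and put $a_i=\tilde\tau_i^{\,p}$ and $c_{j,k}=[\tilde\tau_k,\tilde\tau_j]$.

\begin{proposition}\label{Pregular}
Let $p\geq3$ be regular and let $M$ be a finite $\F_p[Q]$-module. Then $\phi\mapsto(\phi(a_i),\phi(c_{j,k}))$ is an isomorphism from $\Ker(d_2)$ onto the space of all tuples
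\[
\Big(\big((\tau_i-1)^{p-1}m_i\big)_{0\leq i\leq r},\ \big((\tau_k-1)m_j-(\tau_j-1)m_k\big)_{0\leq j<k\leq r}\Big),\qquad m_0,\ldots,m_r\in M.
\]
\end{proposition}

\begin{proof}
As $s=\rho=0$, the group $\cG=\cF$ is free on lifts of the $\tilde\tau_i$, and $Q=\cF/\Phi$. The subgroup $\Phi$ is normally generated by the $p$th powers and the commutators of the generators. So a cocycle comes from $Q$ if and only if it vanishes on these elements. Now apply \eqref{Ecocycles} and \eqref{Efox}.
\end{proof}

By \cite[Theorem 1.2]{DPSW2}, each $\phi\in\Ker(d_2)$ gives such a tuple. The proposition adds that every tuple occurs, for exactly one $\phi$.

\subsection{The relations of $\cG$}\label{Srelations}

For the rest of Section \ref{Sker}, $p\geq5$ is arbitrary and $M$ is a finite $\Lambda$-module. Tensor products are over $\F_p$. We identify $Z^1(\cF,M)$ with $M\otimes V$ by $z\mapsto\sum_jz(\sigma_j)\otimes\xi_j$. Define
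\[
\theta=\sum_{j=1}^n(B_{\sigma_j}-1)\otimes\xi_j,\qquad \partial:M\otimes V\to M\otimes{\textstyle\bigwedge^2}V,\quad \partial(m)=\theta\wedge m.
\]
The last $\rho$ generators $\sigma_j$ are trivial in $Q$. So Proposition \ref{Paction} gives
\begin{equation}\label{Etheta}
\theta=f\alpha+g\chi\qquad\text{with } \alpha\in\Lambda\otimes V_0 \text{ and } \alpha\equiv\psi\bmod\mm.
\end{equation}

\begin{lemma}\label{Lrelations}
There is a $\Lambda$-linear map $C:\Lambda\otimes\bigwedge^2V\to\Lambda\otimes W$, congruent to the cup product modulo $I$, with the following property. For every $M$, the induced map $C\partial:M\otimes V\to M\otimes W$ satisfies
\[
Z^1(\cG,M)=\Ker(C\partial),\qquad \HH^2(\cG,M)\simeq\Coker(C\partial).
\]
Moreover, $Z^1(Q,M)=\Ker(\partial)\cap(M\otimes V_0)$.
\end{lemma}

\begin{proof}
Let $z\in Z^1(\cF,M)$ correspond to $m\in M\otimes V$. The restriction of $z$ to $\Phi$ is an $\F_p[\cF/\Phi]$-linear map on $\Phi/\Phi^p[\Phi,\Phi]$. This module is generated by the elements $\sigma_j^p$ and $[\sigma_j,\sigma_k]$ with $j<k$. By \eqref{Efox} and Corollary \ref{Cideal}, $z(\sigma_j^p)=0$, and $z([\sigma_j,\sigma_k])$ is the coefficient of $\xi_j\wedge\xi_k$ in $\partial(m)$. The kernel of $\cF\to Q$ is generated by $\Phi$ and the last $\rho$ generators, so the final statement follows.

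Write the image of $R_l$ in $\Phi/\Phi^p[\Phi,\Phi]$ in terms of these generators, and let $C_{l,j,k}\in\F_p[\cF/\Phi]$ be the coefficient of $[\sigma_j,\sigma_k]$. Let $C$ be the map whose matrix entries are the images of the $C_{l,j,k}$ in $\Lambda$. Then $(z(R_l))_l=C\partial(m)$, which identifies $Z^1(\cG,M)$. The augmentation ideal of $\F_p[\cF/\Phi]$ maps into $I$, so $C$ is congruent to the cup product modulo $I$ by (G2). Finally, the sequence
\[
\HH^1(\cF,M)\to\Hom_{\cG}(\cR^{\rm ab},M)\to\HH^2(\cG,M)\to\HH^2(\cF,M)=0
\]
is exact. By (G1), evaluation at the $R_l$ identifies its second term with $M^s=M\otimes W$.
\end{proof}

Choose a complement $V'$ to $\langle\psi,\chi\rangle$ in $V$, and put $V_0'=V'\cap V_0$. Since $\alpha\equiv\psi\bmod\mm$, each $m\in M\otimes V$ can be written uniquely as
\[
m=m_1\alpha+m_2\chi+m',\qquad m_1,m_2\in M,\quad m'\in M\otimes V'.
\]
It lies in $M\otimes V_0$ if and only if $m'\in M\otimes V_0'$. By \eqref{Etheta},
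\begin{equation}\label{Epartial}
\partial(m)=(fm_2-gm_1)\,\alpha\wedge\chi+\alpha\wedge fm'+\chi\wedge gm',
\end{equation}
and the three terms lie in different summands of a direct sum decomposition of $M\otimes\bigwedge^2V$.

\begin{proof}[Proof of Theorem \ref{Tmain}]
By Corollary \ref{Cideal}, $IM=fM+gM$, and $M^Q$ is the common kernel of $f$ and $g$. So \eqref{Epartial} shows that $\partial(m)=0$ if and only if $fm_2=gm_1$ and $m'\in M^Q\otimes V'$. Together with Lemma \ref{Lrelations}, this gives
\[
\Ker(\partial)/Z^1(Q,M)\simeq(M^Q)^\rho,\qquad (M\otimes V)/\Ker(\partial)\simeq IM\oplus(M/M^Q)^{n-2}.
\]
The map $C\partial$ sends the second module to $IM\otimes W\simeq(IM)^s$. Its kernel is $Z^1(\cG,M)/\Ker(\partial)$. Its cokernel is the image of $IM\otimes W$ in $\HH^2(\cG,M)$, which is $D(M)$. The exact sequence follows from \eqref{Ecocycles}, since $n-2=r+s-1$.

For the three homology groups, $\dim(IM)=\dim(M/M^Q)$ by Lemma \ref{Ldims}. Hence
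\[
\dim\Ker(d_2)=r\big(\dim(M)-\dim(M^Q)\big)+\rho\dim(M^Q)+\dim D(M),
\]
and it remains to substitute the values from that lemma.
\end{proof}

\begin{corollary}
If $p\geq5$ and $M$ is one of the three homology groups, then
\[
\dim\HH^1(G,M)=r\dim(M)+(s+1)\dim(M^Q)+\dim D(M).
\]
\end{corollary}

\begin{proof}
By Lemma \ref{Lrelations}, $Z^1(\cG,M)$ has dimension $n\dim(M)-s\dim(IM)+\dim D(M)$. The coboundaries have dimension $\dim(M/M^Q)=\dim(IM)$.
\end{proof}

\subsection{Vanishing of the error term}

We first restate the cup product conditions in the notation of Section \ref{Scup}.

\begin{lemma}\label{Lvandiver}
Suppose $p$ satisfies Vandiver's conjecture. Then $\psi\cup V=\psi\cup V_0$, and this space equals $W$ if and only if $e_{3,k}\neq0$ for every irregular index $k$. Condition \eqref{Econd} holds if and only if, in addition, $\lambda_p=s$.
\end{lemma}

\begin{proof}
Decompose $V=V^+\oplus V^-$ under complex conjugation. By \eqref{Ekummer} and Vandiver's conjecture, $W=W^+$, and $V^-$ is spanned by the $\kappa(\eta_m)$ with $m$ odd. So $V^+\cup V^-=0$. Since $\psi\in V^-$ and $\chi\in V^+$, we get $\psi\cup V=\psi\cup V^-=\psi\cup V_0$, and the map in \eqref{Econd} has image $(\psi\cup V)\oplus(\chi\cup V)$. The first summand is the sum of those $W_k$ for which $e_{3,k}\neq0$. For the second summand, use (C3).
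\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcrit}]
By Nakayama's lemma, $D(M)=0$ if and only if $C\partial$ maps $M\otimes V$ onto $(IM/\mm IM)\otimes W$. By \eqref{Etheta} and Lemma \ref{Lrelations}, this map is
\[
m\otimes\xi\mapsto fm\otimes(\psi\cup\xi)+gm\otimes(\chi\cup\xi).
\]
It is surjective for every $M$ when \eqref{Econd} holds. By Lemma \ref{Ldims}, it reduces to the map in \eqref{Econd} when $M$ is $\HH_1(U,Y)$ or $\HH_1(U)$, and to $\xi\mapsto\psi\cup\xi$ when $M=\HH_1(X)$. This proves (1) and (2).

(3) If $p$ is regular, then $W=0$. The irregular pairs $(p,k)$ with $p<100$ are $(37,32)$, $(59,44)$ and $(67,58)$. For each of them, McCallum and Sharifi computed the vector $(e_{1,k},e_{3,k},\ldots,e_{p-2,k})$ up to a scalar; see \cite[Theorem 5.1]{MS} and the table which accompanies it. The three vectors are multiples of $(1,26,\ldots)$, $(1,45,\ldots)$ and $(1,45,\ldots)$. The scalars are non-zero, because the pairing on $p$-units is surjective for $p<1000$ \cite[Corollary 5.9]{Sh1}. Since $\lambda_p=s$ for these primes, Lemma \ref{Lvandiver} applies.

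(4) If $p\mid\mathbf{B}_{p-3}$, then the $\omega^3$-eigenspace of $\Cl(K)/p$ is non-zero \cite{Rib}. So $K$ has an unramified cyclic extension of degree $p$ on whose Galois group $\Gal(K/\Q)$ acts by $\omega^3$. Its Kummer generator lies in the $\omega^{1-3}$-eigenspace of $\HH^1(\cG,\mu_p)$. By Lemma \ref{Lkurihara}, the extension is $K(\sqrt[p]{\eta_3})$. By class field theory, the norms of its ideals form a subgroup of index $p$ in $\Cl(K)/p$. Hence $\psi\cup V\neq W$ by (C2), and (1) and (2) give the result. The primes $16843$ and $2124679$ satisfy $p\mid\mathbf{B}_{p-3}$; see \cite{MR}.
\end{proof}

\subsection{The module structure for irregular primes}

Put
\[
P(M)=\{(x_1,x_2)\in(M/M^Q)\oplus M\mid fx_1+gx_2=0\}.
\]

\begin{theorem}\label{Tstructure}
Suppose $p\geq5$ satisfies Vandiver's conjecture and \eqref{Econd}. Then $s\leq r-1$ and, for every finite $\Lambda$-module $M$, there is an isomorphism of $\Lambda$-modules
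\[
\Ker(d_2)\simeq IM\oplus(M/M^Q)^{r-1-s}\oplus P(M)^s.
\]
\end{theorem}

\begin{proof}
Here $\dim(V_0')=r-1$ and $\dim(V'/V_0')=s$. Since $\psi\cup\psi=\psi\cup\chi=0$, Lemma \ref{Lvandiver} gives $\psi\cup V_0'=W$, so $s\leq r-1$. By (C1) and \eqref{Econd}, cup product with $\chi$ is an isomorphism $V'/V_0'\to W$.

Choose a linear map $C_0:V'\to\F_p^{r-1-s}$ such that $\xi\mapsto(C_0(\xi),\psi\cup\xi)$ is bijective on $V_0'$. Define $C_1,C_2:\Lambda\otimes V'\to\Lambda\otimes W=\Lambda^s$ by $C_1(\xi)=C(\alpha\wedge\xi)$ and $C_2(\xi)=C(\chi\wedge\xi)$. The square matrix $(C_0,C_1,C_2)$ is invertible modulo $\mm$. So it gives an isomorphism
\[
M\otimes V'\to M^{r-1-s}\oplus M^s\oplus M^s,\qquad m'\mapsto(x_0,x_1,x_2).
\]
By (C1) and Lemma \ref{Lrelations}, $C(\chi\wedge\xi)\in I\otimes W$ for all $\xi\in\Lambda\otimes V_0$. This has two consequences. First, $C(\alpha\wedge\chi)=fb_1+gb_2$ for some $b_1,b_2\in\Lambda^s$. Second, $C_2$ kills $M^Q\otimes V_0'$; by counting dimensions, the isomorphism carries this submodule onto $(M^Q)^{r-1-s}\oplus(M^Q)^s\oplus0$.

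Put $\mu=fm_2-gm_1$. Then $m\mapsto(\mu,x_0,x_1,x_2)$ induces an isomorphism
\[
(M\otimes V)/Z^1(Q,M)\simeq IM\oplus(M/M^Q)^{r-1-s}\oplus(M/M^Q)^s\oplus M^s.
\]
By \eqref{Epartial}, $C\partial(m)=f(x_1+b_1\mu)+g(x_2+b_2\mu)$. Replacing the coordinates $x_1,x_2$ by $x_1+b_1\mu$ and $x_2+b_2\mu$ puts the kernel of this map in the stated form. This kernel is $\Ker(d_2)$ by \eqref{Ecocycles} and Lemma \ref{Lrelations}.
\end{proof}

\subsection{The remaining primes}

Let $\cG_L$ be the kernel of $\cG\to Q$.

\begin{proposition}\label{Pdefect}
Let $p\geq5$.
\begin{enumerate}
\item For every finite $\Lambda$-module $M$,
\[
\dim D(M)=\dim\big(\HH^2(\cG_L,\F_p)\otimes M\big)_Q-s\dim(M/IM).
\]
\item If $s=1$ and $\kappa(\eta_m)\cup V_0\neq0$ for some odd $m$ with $3\leq m\leq p$, then $\dim D(\HH_1(X))\leq(m-3)p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $\cG$ has cohomological dimension at most $2$, corestriction identifies the coinvariants $\HH^2(\cG_L,M)_Q$ with $\HH^2(\cG,M)$ \cite[3.3.11]{NSW}. By Lemma \ref{Lrelations}, the quotient of $\HH^2(\cG,M)$ by $D(M)$ is $(M/IM)^s$.

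(2) Identify $W$ with $\F_p$ and choose $\xi\in V_0$ with $\kappa(\eta_m)\cup\xi\neq0$. On $\HH_1(X)$, the element $g$ acts as a multiple of $f$. Also $C(\chi\wedge\xi)\in I\subset y_1\Lambda$. So $C(\theta\wedge\xi)$ acts as $fb$ for some $b\in\Lambda$ with $b\equiv\alpha\cup\xi\bmod y_1$, and $D(\HH_1(X))$ is a quotient of $\Lambda/b\Lambda$.

Modulo $y_1^2$, formula \eqref{Eanderson} gives $B_q-1\equiv-y_1\sum_i\kappa_i(q)(\e_0^i-1)$, while $f\equiv-y_0^2y_1/2$ and $g\equiv0$. Therefore
\[
y_0^2\,b\equiv2\sum_{i=1}^{p-1}(\kappa_i\cup\xi)(\e_0^i-1)\bmod y_1.
\]
Write $\Lambda/y_1\Lambda=\F_p[t]/\langle t^p\rangle$ with $\e_0=\sum_{j<p}t^j/j!$. The coefficient of $t^{m-1}$ on the right is $2(\kappa(\eta_m)\cup\xi)/(m-1)!\neq0$. Hence $\dim\Lambda/\langle b,y_1\rangle\leq m-3$. The bound follows because $y_1^p=0$.
\end{proof}

\section{The subspace arising from Heisenberg extensions}\label{Sheis}

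Suppose $p\geq5$ satisfies Vandiver's conjecture, and let $M$ be a subquotient of the $\Lambda$-module $\HH_1(U,Y)$. By \cite[Theorem 4.18]{DP}, $\Ker(d_{2,H})$ is isomorphic to the space of $(\mu_k)\in(M^Q)^r$ for which the equations
\[
(1-\tau_k)m_0-(1-\tau_0)m_k=\mu_k\quad(1\leq k\leq r),\qquad (1-\tau_k)m_j=(1-\tau_j)m_k\quad(1\leq j<k\leq r)
\]
have a solution $m_0,\ldots,m_r\in M$. Let $M[f]$ denote the kernel of $f$ on $M$.

\begin{proposition}\label{Pheis}
With notation as above, $\Ker(d_{2,H})\simeq(IM\cap M^Q)\oplus(M[f]/M^Q)^{r-1}$.
\end{proposition}

\begin{proof}
The equations say that $\partial(m_0\chi+\sum_km_k\kappa_k)=\chi\wedge\sum_k\mu_k\kappa_k$. Hence
\[
\Ker(d_{2,H})\simeq\partial(M\otimes V_0)\cap\big(\chi\wedge(M^Q\otimes V_0)\big).
\]
Now use the coordinates of \eqref{Epartial}, with $m'\in M\otimes V_0'\simeq M^{r-1}$. Since $M^Q$ is a $\Lambda$-submodule, $\partial(m)$ lies in $\chi\wedge(M^Q\otimes V_0)$ if and only if
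\[
fm_2-gm_1\in M^Q,\qquad fm'=0,\qquad gm'\in M^Q\otimes V_0'.
\]
The third condition follows from the second, because $g^2\in f\Lambda$. So the intersection is isomorphic to $(IM\cap M^Q)\oplus(g\cdot M[f])^{r-1}$. The kernel of $g$ on $M[f]$ is $M^Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theis}]
For the three homology groups,
\[
\dim(M[f]/M^Q)=\dim(M/fM)-\dim(M/IM)=\dim(IM/fM).
\]
By Lemma \ref{Ldims} and Proposition \ref{Pheis}, the dimensions of $\Ker(d_{2,H})$ are $3p-6+2(r-1)$, $3p-9+(r-1)$ and $3p-11$.
\end{proof}

\begin{example}
Each entry below lists the dimensions for $\HH_1(U,Y)$, $\HH_1(U)$ and $\HH_1(X)$.
\[
\begin{array}{|c|c|c|}
\hline
p&\dim\Ker(d_{2,H})&\dim\Ker(d_2)\\ \hline
5&11,\ 7,\ 4&28,\ 14,\ 8\\ \hline
7&19,\ 14,\ 10&96,\ 63,\ 48\\ \hline
37&139,\ 119,\ 100&22823,\ 21543,\ 20912\\ \hline
\end{array}
\]
The six values of $\dim\Ker(d_{2,H})$ for $p=5,7$ agree with the Magma computations in \cite[Section 4.7]{DP}.
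\end{example}

\section{The case $p=3$}\label{Sthree}

When $p=3$, the action is given by \cite[Example 3.7]{DPSW2}:
\[
B_{\tau_0}-1=y_0y_1(1-y_0-y_1),\qquad B_{\tau_1}-1=y_0y_1(-y_0-y_1+y_0y_1).
\]

\begin{corollary}
If $p=3$ and $M$ is a finite $\Lambda$-module, then $\Ker(d_2)\simeq y_0^2y_1^2M\oplus y_0y_1M$. Its dimension is $5$, $1$ and $0$ for $M=\HH_1(U,Y)$, $\HH_1(U)$ and $\HH_1(X)$, respectively.
\end{corollary}

\begin{proof}
The tuples in Proposition \ref{Pregular} are $(y_0^2y_1^2m_0,\ 0,\ (\tau_1-1)m_0-(\tau_0-1)m_1)$. The first claim follows because $(\tau_1-1)M\subset(\tau_0-1)M=y_0y_1M$. The dimensions follow from the description of the three modules in Section \ref{Shomology}.
\end{proof}

\begin{remark}
The value $5$ agrees with \cite[Corollary 5.7]{DP}. For $\HH_1(U)$ and $\HH_1(X)$, that corollary lists $5$ and $2$. The difference appears to come from reusing the conditions found for $\HH_1(U,Y)$, whereas $m_0$ and $m_1$ must lie in $M$. The value $0$ can be checked directly. The action on $M=\HH_1(X)$ is trivial and $Q$ is the Frattini quotient of $G$, so $\HH^1(G,M)=\Hom(G,M)=\HH^1(Q,M)$.
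\end{remark}

\begin{thebibliography}{99}

\bibitem{And} G.~W. Anderson, \emph{Torsion points on Fermat Jacobians, roots of circular units and relative singular homology}, Duke Math. J. \textbf{54} (1987), 501--561.

\bibitem{Bru} A.~Brumer, \emph{Pseudocompact algebras, profinite groups and class formations}, J. Algebra \textbf{4} (1966), 442--470.

\bibitem{DP} R.~Davis and R.~Pries, \emph{Cohomology groups of Fermat curves via ray class fields of cyclotomic fields}, arXiv:1806.08352.

\bibitem{DPSW1} R.~Davis, R.~Pries, V.~Stojanoska, and K.~Wickelgren, \emph{Galois action on the homology of Fermat curves}, arXiv:1411.4998.

\bibitem{DPSW2} R.~Davis, R.~Pries, V.~Stojanoska, and K.~Wickelgren, \emph{The Galois action and cohomology of a relative homology group of Fermat curves}, arXiv:1610.02006.

\bibitem{DPW} R.~Davis, R.~Pries, and K.~Wickelgren, \emph{The Galois action on the lower central series of the fundamental group of the Fermat curve}, arXiv:1808.04917.

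\bibitem{Gre} R.~Greenberg, \emph{On the Jacobian variety of some algebraic curves}, Compositio Math. \textbf{42} (1981), 345--359.

\bibitem{HHO} W.~Hart, D.~Harvey, and W.~Ong, \emph{Irregular primes to two billion}, Math. Comp. \textbf{86} (2017), 3031--3049.

\bibitem{Iha} Y.~Ihara, \emph{Profinite braid groups, Galois representations and complex multiplications}, Ann. of Math. \textbf{123} (1986), 43--106.

\bibitem{Kur} M.~Kurihara, \emph{Some remarks on conjectures about cyclotomic fields and $K$-groups of $\mathbf{Z}$}, Compositio Math. \textbf{81} (1992), 223--236.

\bibitem{MS} W.~G. McCallum and R.~T. Sharifi, \emph{A cup product in the Galois cohomology of number fields}, Duke Math. J. \textbf{120} (2003), 269--310; arXiv:math/0202161.

\bibitem{MR} R.~J. McIntosh and E.~L. Roettger, \emph{A search for Fibonacci--Wieferich and Wolstenholme primes}, Math. Comp. \textbf{76} (2007), 2087--2094.

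\bibitem{NSW} J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{Rib} K.~A. Ribet, \emph{A modular construction of unramified $p$-extensions of $\mathbf{Q}(\mu_p)$}, Invent. Math. \textbf{34} (1976), 151--162.

\bibitem{Roh} D.~E. Rohrlich, \emph{Points at infinity on the Fermat curves}, Invent. Math. \textbf{39} (1977), 95--127.

\bibitem{Sh1} R.~T. Sharifi, \emph{Iwasawa theory and the Eisenstein ideal}, Duke Math. J. \textbf{137} (2007), 63--101.

\bibitem{Sh2} R.~T. Sharifi, \emph{Cup products and $L$-values of cusp forms}, arXiv:0801.1356.

\bibitem{Tze} P.~Tzermias, \emph{Torsion in Mordell--Weil groups of Fermat Jacobians}, Compositio Math. \textbf{106} (1997), 1--9.

\bibitem{Was} L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
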